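\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\sos}{sos}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of a tight SoS degree bound\\ for symmetric quadratic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Sum of Squares (SoS) certificates for the Symmetric Quadratic Functions (SQFs) $(|\x|-k)(|\x|-k+1)$ on $\{0,1\}^n$. Kurpisz, Potechin, and Wirth proved that degree $O(\sqrt{nk}\log n)$ suffices.

We give a short, self-contained proof by induction on $k$, whose only trigonometric estimate is $|\sin d\theta|\le d|\sin\theta|$. It yields degree $6\sqrt{nk}$. For $2\le k\le\lceil n/2\rceil$, this matches the lower bound of Lee, Prakash, de Wolf, and Yuen up to a constant factor.

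The same tools give tight bounds for the two constrained problems treated by Kurpisz, Potechin, and Wirth: SoS rank $O(\sqrt{n\log P})$ for Min Knapsack with threshold $1/P$, and $O(\sqrt n)$ for the Set Cover instance of Bienstock and Zuckerberg.
\end{abstract}

\section{Introduction}

The Sum of Squares (SoS) method proves that a polynomial is nonnegative on a set by expressing it through squares and the constraints that define the set~\cite{Lasserre01,Parrilo00}. Certificates of low degree can be sought by semidefinite programming, and they underlie algorithms such as that of Goemans and Williamson for Max Cut~\cite{GW95}. Yet some evident facts about integers have only certificates of high degree. Linear degree is needed to refute a simple Knapsack equation~\cite{Grigoriev01} and to certify the maximum cut of an odd clique~\cite{Laurent03a}.

Behind both examples is the fact that $|\x|:=x_1+\dots+x_n$ never lies strictly between two consecutive integers when $\x\in\{0,1\}^n$. This is expressed by the nonnegativity of the \emph{Symmetric Quadratic Function} (SQF) $q_k(|\x|)$, where
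\[
q_k(t):=(t-k)(t-k+1).
\]
Lee, Prakash, de Wolf, and Yuen~\cite{LPWY16} showed that $q_k(|\x|)$ requires SoS degree $\Omega(\sqrt{nk})$ for $2\le k\le\lceil n/2\rceil$. They approximated it to within $\varepsilon$ in degree $O(\sqrt{nk}+\sqrt{n\log(1/\varepsilon)})$, and expected the dependence on $\varepsilon$ to be necessary. Kurpisz, Potechin, and Wirth~\cite[Theorem~1]{KPW21} refuted this by constructing an exact certificate of degree $O(\sqrt{nk}\log n)$ for the same range of $k$. Theirs is the only earlier proof we know of, and the recent work~\cite{KSZ26} uses the bound in this form. We give a simpler proof, which also removes the logarithm.

\begin{theorem}\label{thm:SQF}
For all integers $1\le k\le n$, the function $q_k(|\x|)$ agrees on $\{0,1\}^n$ with a sum of squares of polynomials of degree at most $6\sqrt{nk}$.
\end{theorem}

The proof in~\cite{KPW21} builds the whole certificate at once. A weighted falling factorial is estimated on each unit interval of $[0,2k-1]$, and its growth beyond that range is cancelled by a high power of a polynomial composed with a Chebyshev polynomial. We instead lower $k$ by one at a time. Multiplying by $|\x|$ amounts to fixing a variable to $1$, which turns $q_k$ into $q_{k-1}$. To make the factor $|\x|$ appear, we use an identity
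\[
q_k(t)=\text{a square}+r(t)\cdot t\,q_k(t),\qquad r\ge0\text{ on }[0,n],
\]
of degree $O(\sqrt{n/k})$. Adding up the degrees gives $O(\sqrt{nk})$.

The ingredients have precedents. Passing from an interval to the hypercube is done as in~\cite{KPW21}. Fixing a variable is the standard reason why falling factorials are SoS, cf.~\cite[Lemma~4.4]{LPWY16}. Fixing ones successively at cost $\sqrt{n/j}$ each parallels repeated Grover search, as used in~\cite{deWolf08} and in the approximate upper bound of~\cite{LPWY16}. Writing $1$ as a combination of two polynomials with nonnegative polynomial coefficients is familiar from the basic lemma of Kuhlmann, Marshall, and Schwartz~\cite[Lemma~2.1]{KMS05}. Our contribution is a choice of this combination for which the term left over at each step is a square, so that no approximation error arises. The proof of Theorem~\ref{thm:SQF} invokes none of these results.

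We then turn to the two constrained problems of~\cite{KPW21}. For $P\ge2$, the \textsc{Min Knapsack} (MK) instance is
\[
\text{MK:}\qquad \min |\x|\quad\text{s.t.}\quad |\x|\ge 1/P,\qquad \x\in\{0,1\}^n.
\]
Its SoS rank is known to be $\Omega(\min\{n,\sqrt{n\log P}\})$~\cite{Kurpisz19,KSZ26} and $O(\sqrt n\log P)$~\cite{KPW21}. We show that the lower bound is the truth.

\begin{theorem}\label{thm:MK}
The MK problem has SoS rank $O(\sqrt{n\log P})$.
\end{theorem}

For $n\ge2$, the \textsc{Set Cover} (SC) instance of Bienstock and Zuckerberg~\cite{BZ04} is
\[
\text{SC:}\qquad \min |\x|\quad\text{s.t.}\quad |\x|-x_j\ge1\ \text{ for } j=1,\dots,n,\qquad \x\in\{0,1\}^n.
\]
Its SoS rank is known to be $\Omega(\sqrt n)$~\cite{Kurpisz19} and $O(\sqrt n\log n)$~\cite{KPW21}. Here too the lower bound is tight.

\begin{theorem}\label{thm:SC}
The SC problem has SoS rank $O(\sqrt n)$.
\end{theorem}

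\section{Preliminaries}\label{sec:prelim}

Let $f$ be a polynomial of degree at most $2$, and let $g_1,\dots,g_m$ be linear, where possibly $m=0$. A \emph{degree $d$ SoS certificate} for $f$ under the constraints $g_i\ge0$ is an identity
\[
f=s_0+\sum_{i=1}^m s_ig_i\qquad\text{on }\{0,1\}^n,
\]
in which every $s_i$ is a sum of squares of polynomials of degree at most $d$. For $d\ge1$, this is also a degree $d$ certificate modulo the Boolean axioms in the sense of~\cite{KPW21}. Indeed, multilinear reduction writes the difference of the two sides as $\sum_j c_j(x_j^2-x_j)$ with $\deg c_j\le 2d$, and each $c_j$ is a difference of two such sums of squares. The \emph{SoS rank} of a minimization problem is the least degree of a certificate for the objective minus its optimal value. It never exceeds $n$~\cite{Lasserre01}.

For a univariate polynomial $p$, let $\sos_n(p)$ be the least $d$ such that $p(|\x|)$ agrees on $\{0,1\}^n$ with a sum of squares of polynomials of degree at most $d$, or $\infty$ if there is none. Adding and multiplying representations gives
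\[
\sos_n(p_1+p_2)\le\max\{\sos_n(p_1),\sos_n(p_2)\},\qquad
\sos_n(p_1p_2)\le\sos_n(p_1)+\sos_n(p_2).
\]
We need two more standard rules. The first is a weak form of the Markov--Luk\'acs theorem.

\begin{lemma}\label{lem:rules}
Let $p$ be a nonzero univariate polynomial.
\begin{enumerate}
\item[(a)] If $n\ge1$ and $p\ge0$ on $[0,n]$, then $\sos_n(p)\le\deg p$.
\item[(b)] If $n\ge2$, then $\sos_n\big(t\,p(t)\big)\le1+\sos_{n-1}\big(p(t+1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The roots of $p$ in $(0,n)$ have even multiplicity. Hence $p$ is a positive constant times a product of factors of the forms $(t-\alpha)^2+\beta^2$, $t+\gamma^2$, and $n-t+\gamma^2$. Each factor has $\sos_n\le1$, because $|\x|=\sum_i x_i^2$ and $n-|\x|=\sum_i(1-x_i)^2$ on the hypercube.

(b) On the hypercube, $|\x|\,p(|\x|)=\sum_i x_i^2\;p\big(1+\sum_{j\ne i}x_j\big)$.
\end{proof}

The one special polynomial we use is the Fej\'er kernel. Let $T_d$ be the Chebyshev polynomial of degree $d$, defined by $T_d(\cos\varphi)=\cos d\varphi$.

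\begin{lemma}\label{lem:Fejer}
For every $n\ge1$ and $a>0$, there is a polynomial $F_a$ of degree less than $\sqrt{n/a}$ such that $F_a(0)=1$ and, for all $t\in[0,n]$, both $F_a(t)$ and $tF_a(t)/a$ lie in $[0,1]$.
\end{lemma}

\begin{proof}
Put $d=\lceil\sqrt{n/a}\,\rceil$ and
\[
F_a(t):=\frac{n}{2d^2}\cdot\frac{1-T_d(1-2t/n)}{t}.
\]
Since $T_d(1)=1$, this is a polynomial of degree $d-1$. Substituting $t=n\sin^2\theta$ with $0<\theta\le\pi/2$ gives
\[
F_a(t)=\left(\frac{\sin d\theta}{d\sin\theta}\right)^2\in[0,1],
\qquad
tF_a(t)=\frac{n}{d^2}\sin^2 d\theta\in[0,a].
\]
Letting $\theta\to0$ gives $F_a(0)=1$.
\end{proof}

\section{SoS rank for SQFs}\label{sec:SQF}

We derive Theorem~\ref{thm:SQF} from the following univariate identity.

\begin{lemma}\label{lem:identity}
Let $2\le k\le n$ and $F:=F_{k-1}$. There is a polynomial $r$ of degree $2\deg F+1$, nonnegative on $[0,n]$, such that
\begin{equation}\label{eq:identity}
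1=\frac{q_k(t)F(t)^2}{k(k-1)}+t\,r(t).
\end{equation}
\end{lemma}

\begin{proof}
Consider the polynomial
\[
w(t):=\frac{q_k(t)F(t)^2}{k(k-1)}
=\left(F(t)-\frac{tF(t)}{k}\right)\left(F(t)-\frac{tF(t)}{k-1}\right).
\]
For $t\in[0,n]$, each factor on the right is a difference of two numbers in $[0,1]$, by Lemma~\ref{lem:Fejer}. So $w\le1$ on $[0,n]$. Since $w(0)=1$, the quotient $r(t):=(1-w(t))/t$ is a polynomial. It is nonnegative on $(0,n]$, and hence on $[0,n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SQF}]
On a hypercube of any dimension, $q_1(|\x|)=\sum_{i\ne j}(x_ix_j)^2$, so $\sos_m(q_1)\le2$ for all $m\ge1$. For $2\le k\le n$, multiply~\eqref{eq:identity} by $q_k$:
\[
q_k(t)=\frac{\big(q_k(t)F(t)\big)^2}{k(k-1)}+r(t)\cdot t\,q_k(t).
\]
The first term is the square of a polynomial of degree $\deg F+2$. In the second term, Lemma~\ref{lem:rules}(a) gives $\sos_n(r)\le2\deg F+1$. Since $q_k(t+1)=q_{k-1}(t)$, Lemma~\ref{lem:rules}(b) gives $\sos_n(t\,q_k)\le1+\sos_{n-1}(q_{k-1})$. As $\deg F<\sqrt{n/(k-1)}$, we obtain
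\[
\sos_n(q_k)\le\sos_{n-1}(q_{k-1})+2\sqrt{\frac{n}{k-1}}+2.
\]
Iterating down to $q_1$, and bounding the number of variables by $n$ at each step, yields
\[
\sos_n(q_k)\le 2k+2\sum_{j=1}^{k-1}\sqrt{\frac nj}\le2k+4\sqrt{nk}\le6\sqrt{nk}.\qedhere
\]
\end{proof}

As observed in~\cite{KPW21}, a bound for $q_k$ carries over to $(t-a)(t-b)$ for all $a,b\in[k-1,k]$. Both factors are convex combinations of $t-k$ and $t-k+1$, so their product is a nonnegative combination of $q_k$ and two squares.

\section{SoS rank upper bound for the MK problem}\label{sec:MK}

The optimal value of MK is $1$, so we need a certificate for $|\x|-1$. We treat the weights up to about $\log P$ exactly and damp the larger ones by a power of the Fej\'er kernel. This split is borrowed from small-error quantum search~\cite{BCWZ99}. We first extend Lemma~\ref{lem:rules}(a).

\begin{lemma}\label{lem:zeros}
Let $0\le\ell<n$ be an integer. If a nonzero polynomial $f$ vanishes at $0,\dots,\ell-1$ and is nonnegative on $[\ell,n]$, then $\sos_n(f)\le\deg f$.
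\end{lemma}

\begin{proof}
The case $\ell=0$ is Lemma~\ref{lem:rules}(a). For $\ell\ge1$, write $f(t)=t\,p(t)$. Then $p(t+1)$ satisfies the hypotheses for $\ell-1$ and $n-1$, and the claim follows by induction from Lemma~\ref{lem:rules}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MK}]
Let $L:=\lceil\log_2P\rceil$. If $n\le L+1$, the rank is at most $n\le\sqrt{2nL}$, so assume $L+1<n$. Define
\[
U(t):=\prod_{j=1}^{L}\Big(1-\frac tj\Big)F_j(t),\qquad
V(t):=F_{L/2}(t)^{2L},\qquad
p(t):=(t-1)(Pt-1).
\]
Both $U$ and $V$ have degree $O(\sqrt{nL})$, and $U(0)=V(0)=p(0)=1$. The polynomial $U$ vanishes at $1,\dots,L$. On $[0,n]$ we have $|U|\le1$, because each factor $F_j-tF_j/j$ is a difference of two numbers in $[0,1]$. On $[L,n]$ we have $tF_{L/2}\le L/2$ and hence $F_{L/2}\le1/2$, so
\[
pV^2\le P\,(tF_{L/2})^2\,F_{L/2}^{\,4L-2}\le PL^2\,2^{-4L}\le1.
\]
Now consider the identity
\[
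t-1=(t-1)(1-U^2)+(t-1)U^2(1-pV^2)+P\big((t-1)UV\big)^2\Big(t-\frac1P\Big).
\]
The first term vanishes at $0$ and is nonnegative on $[1,n]$. The second vanishes at $0,\dots,L$ and is nonnegative on $[L+1,n]$. By Lemma~\ref{lem:zeros}, both have $\sos_n=O(\sqrt{nL})$. The third is a square times the constraint. Setting $t=|\x|$ gives the certificate.
\end{proof}

\section{SoS rank upper bound for the SC problem}\label{sec:SC}

The optimal value of SC is $2$, and its constraints are $g_j:=|\x|-x_j-1\ge0$. As in~\cite[Appendix~A]{KPW21}, we use two identities that hold on the hypercube:
\begin{equation}\label{eq:SC}
|\x|-1=\frac{1}{n-1}\Big(1+\sum_{j=1}^n g_j\Big),\qquad
|\x|\,(|\x|-2)=\sum_{j=1}^n x_j^2\,g_j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:SC}]
Take $k=2$ in~\eqref{eq:identity} and multiply by $t-2$:
\[
t-2=\tfrac12\big((t-2)F(t)\big)^2\cdot(t-1)+r(t)\cdot t(t-2).
\]
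Here $\deg F<\sqrt n$, and $\sos_n(r)\le2\sqrt n+1$ by Lemma~\ref{lem:rules}(a). Setting $t=|\x|$ and substituting~\eqref{eq:SC} gives a certificate for $|\x|-2$ of degree at most $2\sqrt n+2$.
\end{proof}

\end{document}
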